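\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\me}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\te}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathcal O}
\newcommand{\bco}{\overline{\mathcal O}}
\newcommand{\omin}{\mathcal O_{\sf min}}
\newcommand{\vp}{\varphi}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PP}[1]{(\mathcal P_{#1})}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

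\begin{document}

\title{Finite projections of nilpotent orbits and a quadratic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a reductive subgroup of a simple algebraic group $G$, let $\me$ be the orthogonal complement of $\Lie H$ in $\g=\Lie G$, and let $\co\subset\g$ be a nonzero nilpotent orbit. We give a short proof that $\bco\cap\me=\{0\}$ if and only if $H$ has a dense orbit in $\co$, and that $H$ is then semisimple. Panyushev proved the ``only if'' part for all $\co$ and the ``if'' part for the minimal orbit, leaving the other orbits open. Our proof uses one quadratic invariant and has no case distinctions. We also recover the classification of these pairs $(H,\co)$ by restricting the long roots of $\g$ to a maximal torus of $H$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A nilpotent orbit of a simple algebraic group can be almost homogeneous under a smaller reductive group. The open orbit of the smaller group then covers a nilpotent orbit in its own Lie algebra, and the two nilpotent orbits are called \emph{shared}. This phenomenon was studied systematically by Brylinski and Kostant~\cite{BK}. Panyushev~\cite{P24} approached it through linear projections of nilpotent orbits. The purpose of this note is to prove the main theorem of~\cite{P24} in a simpler way and in a stronger form, and to shorten the classification that accompanies it.

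\subsection{}
Let $G$ be a simple algebraic group and $H$ a reductive subgroup, with Lie algebras $\g$ and $\h$. Put $\me=\h^\perp$, and let $\vp:\g\to\h$ be the projection along $\me$. For a nonzero nilpotent orbit $\co\subset\g$, the two properties studied in~\cite{P24} are
\begin{itemize}
\item[$\PP1$] \ $\bco\cap\me=\{0\}$;
\item[$\PP2$] \ $H$ has a dense orbit in $\co$.
\end{itemize}
By \cite[Theorem 3.11]{P24}, $\PP1$ implies $\PP2$, the converse is true for the minimal orbit $\omin$, and each property forces $H$ to be semisimple. The converse for the other orbits is left open there.

In Section~\ref{s:equiv}, we prove that the two properties are equivalent for \emph{every} $\co$. The link between them is the $H$-invariant quadratic form
\[
 q(x)=(\vp(x),\vp(x)).
\]
If $H$ has a dense orbit in $\co$, then $q$ vanishes on $\bco$. On the other hand, a highest weight vector in $\bco\cap\me$ of weight $\lb\ne0$ lies on a curve in $\bco$ along which $q$ has leading coefficient $(\lb,\lb)>0$. The only substantial tools are generic smoothness and Borel's fixed point theorem.

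Sections~\ref{s:list} and~\ref{s:class} give the classification of the pairs $(H,\co)$ with these properties. The starting point is that $\PP1$ forces every long root of $\g$ to restrict to a root of $\h$. If $\g$ is simply laced, this says that $\h$ is obtained by folding the Dynkin diagram. Otherwise, a short computation with root lengths leaves only two pairs of unequal rank.

\subsection{}
In~\cite{P24}, the implication $\PP1\Rightarrow\PP2$ is obtained from Rosenlicht's theorem, a result on invariant rational functions on $\co$, and a reduction to the centraliser of a Levi subalgebra. The converse for $\omin$ uses the divisor class group of $\overline{\omin}$. In type $\mathsf A$ it uses sheets, Onishchik's classification of decompositions, and the symmetric case treated in~\cite{P23}. The classification in~\cite{P24} rests in addition on Kimelfeld's lists of locally transitive actions on flag varieties and on Dynkin's list of $S$-subalgebras. None of these results is needed below.

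The list of pairs is not new. Most of it is due to Brylinski and Kostant, who credit Vogan with the reduction to $\omin$ and who describe the equal rank cases in terms of long roots. The pair $(\GR B4,\GR B3)$, absent from~\cite{BK}, and the lists of all shared orbits are found in the work of Fu, Juteau, Levy and Sommers~\cite[Section 2]{FJLS} and in~\cite{P24}.

Some ingredients of our proofs also have precedents. The map $\vp|_\co$ is a moment map, and our proof of $\PP1\Rightarrow\PP2$ is the standard computation of its rank; cf.~\cite[Section 2]{P26}. For the minimal orbit of a symplectic Lie algebra, $q$ is the quartic invariant of \cite[Proposition 1.4]{P03}, whose non-vanishing is also detected there by means of a highest weight vector. That argument is the closest one to ours that we know. We know of no earlier proof of $\PP2\Rightarrow\PP1$ for all nilpotent orbits.

\section{Preliminaries}\label{s:prelim}

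We work over an algebraically closed field $\bbk$ of characteristic zero. Neither property changes if $H$ is replaced by its identity component, so we take $H$ connected. Fix a maximal torus and a Borel subgroup $T_H\subset B_H$ of $H$, and a maximal torus $T\supset T_H$ of $G$.

Let $(\ ,\ )$ be the multiple of the Killing form for which long roots have squared length~$2$. In the simply laced case, all roots count as long. The form is nondegenerate on $\h$, $\te$ and $\te_H$. It is positive definite on the rational spans $E_H\subset E$ of the cocharacters of $T_H$ and $T$. We use it to regard the characters of these tori as vectors in $E_H$ and $E$. Restriction of characters then becomes the orthogonal projection $E\to E_H$, written $\ap\mapsto\bar\ap$. Root vectors of $\g$ are denoted by $e_\ap$.

\subsection{Nilpotent orbits}\label{ss:orbits}
Throughout, $\co$ is a nonzero nilpotent orbit. Its closure is a cone that spans $\g$ and contains $\omin$. The orbit $\omin$ is that of the long root vectors, and $\overline{\omin}=\omin\cup\{0\}$. Since $\bco\cap\me$ is a closed $H$-stable cone, Borel's fixed point theorem gives
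\begin{equation}\label{eq:borel}
 \bco\cap\me\ne\{0\}\quad\Longleftrightarrow\quad \bco\cap\me\ \text{ contains a $B_H$-eigenvector}.
\end{equation}

The remaining facts of this section serve only for the classification. In the classical types, orbits are labelled by partitions, and the closure order is the dominance order \cite[Chapters 5, 6]{CM}. Triality permutes the orbits $(3,1^5)$, $(2^4)_{\sf I}$, $(2^4)_{\sf II}$ of $\so_8$ in the same way as the end nodes of the Dynkin diagram. For each algebra in the following table, the indicated orbit is different from $\omin$ and lies in the closure of every $\co\ne\omin$; see \cite[13.4]{Ca} for the exceptional types.
\begin{equation}\label{eq:next}
\begin{array}{c|c|c|c|c}
 \mathfrak{sl}_{2n}\ (n\ge2)&\mathfrak{sp}_{2n}\ (n\ge2)&\GR E6&\GR F4&\GR G2\\ \hline
 \rule{0pt}{2.7ex}(2^2,1^{2n-4})&(2^2,1^{2n-4})&2\mathsf A_1&\tilde{\mathsf A}_1&\tilde{\mathsf A}_1
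\end{array}
\end{equation}

\subsection{Foldings}\label{ss:fold}
We recall some standard facts from \cite[7.9, 8.3]{Kac}. Let $\g$ be simply laced, with Chevalley generators $e_{\pm\ap}$. Let $\Gamma\ne\{1\}$ be a group of automorphisms of the Dynkin diagram, no orbit of which contains two adjacent nodes. It acts on $\g$ by permuting the generators. The algebra $\g^\Gamma$ is generated by the sums of the generators over the $\Gamma$-orbits, and $\te^\Gamma$ is a Cartan subalgebra of it. The possible pairs $(\g,\g^\Gamma)$ are those in row~(b) of Table~\ref{tab}.

Suppose that $\Gamma=\{1,\sigma\}$. Then every root has a nonzero restriction to $\te^\sigma$, and two roots have the same restriction only if they lie in one $\Gamma$-orbit. If $\sigma\ap=\ap$, then $\sigma(e_\ap)=e_\ap$. Otherwise $\ap$ and $\sigma\ap$ are orthogonal.

\section{The equivalence of $\PP1$ and $\PP2$}\label{s:equiv}

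Write $\g^\h$ for the centraliser of $\h$ in $\g$.

\begin{thm}\label{thm:main}
Let $H$ be a reductive subgroup of a simple algebraic group $G$, and let $\co\subset\g$ be a nonzero nilpotent orbit. The following conditions are equivalent:
\begin{itemize}
\item[$\PP1$] \ $\bco\cap\me=\{0\}$;
\item[$\PP2$] \ $H$ has a dense orbit in $\co$;
\item[$\PP3$] \ $\g^\h=\{0\}$, and $q(x)=(\vp(x),\vp(x))$ vanishes on $\bco$.
\end{itemize}
If they hold, then $H$ is semisimple.
\end{thm}

\begin{proof}
$\PP1\Rightarrow\PP2$. The fibre of $\vp:\bco\to\h$ over $0$ is a point, so the image has dimension $\dim\co$. By generic smoothness, there is $x\in\co$ such that $\vp$ is injective on the tangent space $[\g,x]$. This means that $[\g,x]\cap\me=\{0\}$. Passing to orthogonal complements gives $\g^x+\h=\g$, where $\g^x$ is the centraliser of $x$. Hence $[\h,x]=[\g,x]$, and $H{\cdot}x$ is open in $\co$.

\smallskip
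$\PP2\Rightarrow\PP3$. An $H$-invariant polynomial is constant on $\bco$, and $0\in\bco$. Therefore $q$ vanishes on $\bco$, and so does the linear form $(z,\cdot\,)$ for every $z\in\g^\h$. Since $\co$ spans $\g$, it follows that $z=0$.

\smallskip
$\PP3\Rightarrow\PP1$. Suppose that $\PP1$ fails. By~\eqref{eq:borel}, there is a $B_H$-eigenvector $e\in\bco\cap\me$. Its weight $\lb$ is nonzero, because a highest weight vector of weight zero would lie in $\g^\h$. Choose $f\in\g$ of $T_H$-weight $-\lb$ with $(e,f)=1$. The vector $\vp([e,f])\in\h$ has weight zero, so it lies in $\te_H$. For every $t\in\te_H$,
\[
 (t,\vp([e,f]))=(t,[e,f])=([t,e],f)=(t,\lb).
\]
Thus $\vp([e,f])=\lb$. Having nonzero weight, $f$ is nilpotent, and $x(s)=\exp(s\ad f)\,e$ is a polynomial curve in $\bco$. As $\vp(e)=0$, we obtain
\[
 \vp(x(s))=-s\lb+O(s^2),\qquad q(x(s))=(\lb,\lb)\,s^2+O(s^3).
\]
Since $(\lb,\lb)>0$, this contradicts $\PP3$.

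\smallskip
Finally, the centre of $\h$ lies in $\g^\h=\{0\}$, so $H$ is semisimple.
\end{proof}

\section{The good pairs}\label{s:list}

From now on, $H\ne G$. As in~\cite{P24}, the pair $(H,\co)$ is called \emph{good} if it satisfies $\PP1$. When $H$ is understood, we also call $\co$ good.

\begin{table}[ht]
\caption{The pairs $(\g,\h)$ for which $\omin$ is good}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
\hline
(a)& $(\GR Bn,\GR Dn)$, $n\ge3$; \ $(\GR Cn,\GR C{n_1}{+}\cdots{+}\GR C{n_r})$, $r\ge2$; \ $(\GR F4,\GR B4)$; \ $(\GR F4,\GR D4)$; \ $(\GR G2,\GR A2)$\\
(b)& $(\GR A{2n-1},\GR Cn)$, $n\ge2$; \ $(\GR D{n+1},\GR Bn)$, $n\ge3$; \ $(\GR E6,\GR F4)$; \ $(\GR D4,\GR G2)$\\
(c)& $(\GR B3,\GR G2)$; \ $(\GR B4,\GR B3)$\\
\hline
\end{tabular}
\end{table}

In row (a), $\h$ contains $\te$ and all long root vectors; in particular $n_1+\dots+n_r=n$. Row (b) consists of the foldings. In row (c), $\GR G2$ acts on $\bbk^7$ irreducibly, and $\GR B3$ acts on $\bbk^9$ as the sum of the spin module and a trivial line.

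\begin{thm}\label{thm:class}
Up to an automorphism of $\g$, the good pairs are the following:
\begin{itemize}
\item[\sf (i)] $(\g,\h)$ is in Table~\ref{tab} and $\co=\omin$;
\item[\sf (ii)] $(\g,\h)=(\so_N,\so_{N-1})$, and $\co$ has partition $(2^{2k},1^{N-4k})$ with $2\le k\le N/4$; both orbits occur if $N=4k$;
\item[\sf (iii)] $(\g,\h)=(\GR B3,\GR G2)$, and $\co$ has partition $(3,1^4)$.
\end{itemize}
\end{thm}

In this section we find the good orbits for each entry of the table. The completeness of the table is proved in Section~\ref{s:class}.

\subsection{Equal rank pairs and involutions}\label{ss:sym}
By~\eqref{eq:borel}, $\co$ is good if and only if $\bco$ contains no $T_H$-eigenvector from $\me$.

In row (a), these eigenvectors are short root vectors. In the first three entries of row~(b), the nilpotent ones are, by Section~\ref{ss:fold}, the multiples of the vectors $e_\ap-\sigma(e_\ap)$ with $\sigma\ap\ne\ap$. Such a vector is regular nilpotent in a Levi subalgebra of type $2\mathsf A_1$. For $\GR D{n+1}$, the two roots involved are $\pm\ve_i+\ve_{n+1}$ and $\pm\ve_i-\ve_{n+1}$.

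In each case, the nilpotent eigenvectors thus lie in a single $G$-orbit. It is $(3,1^{N-3})$ for $(\so_N,\so_{N-1})$, $N\ge7$, and it is the orbit shown in~\eqref{eq:next} for the other pairs. So the good orbits for $(\so_N,\so_{N-1})$ are those with all parts at most $2$. For the other pairs, $\omin$ is the only good orbit.

\subsection{The three remaining pairs}
Let $W$ be the $7$-dimensional module for $\GR G2$ or the spin module for $\GR B3$. The orbit of highest weight vectors has dimension $\dim W-1$ and is closed in $W\setminus\{0\}$. Hence it consists of all nonzero isotropic vectors, and $\h{\cdot}u=u^\perp\cap W$ for each such vector $u$.

In the three remaining cases, $\g=\so(V)=\wedge^2V$ with $V=W$ or $V=W\oplus\bbk$. The pairing of $y\in\g$ with $u\wedge v$ is a fixed nonzero multiple of the scalar product of $yu$ and $v$. Consequently,
\begin{equation}\label{eq:wedge}
 \text{if $u\in W$ is nonzero and isotropic and $u\wedge v\in\me$, then $v\in\bbk u+W^\perp$.}
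\end{equation}

If $V=W=\bbk^7$, then each element of $\omin$ or of the orbit $(3,1^4)$ has the form $u\wedge v$ with $u$ isotropic. By~\eqref{eq:wedge}, it is not in $\me$. So both orbits are good.

If $V=W\oplus\bbk$, then each element of $\omin$ is $u\wedge v$, where $u$ and $v$ span a totally isotropic plane. We may choose $u\in W$. Since the isotropic vectors in $\bbk u+W^\perp$ are the multiples of $u$, it follows from~\eqref{eq:wedge} that $\omin$ is good.

It remains to exclude the other orbits. Note that an orbit that is good for $\h$ is also good for any larger reductive subalgebra.

\smallskip
\textbullet\ $(\GR B3,\GR G2)$. Here $\te_H$ is given by $\ve_1+\ve_2+\ve_3=0$. The vectors $e_{\ve_1}$ and $e_{-\ve_2-\ve_3}$ have the same nonzero $T_H$-weight, and the root spaces of $\h$ are lines. So a nonzero linear combination of them lies in $\me$. It belongs to the closure of the orbit $(3,2,2)$, which is contained in the closure of every orbit other than $\{0\}$, $\omin$ and $(3,1^4)$.

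\textbullet\ $(\GR D4,\GR G2)$. Since $\h\subset\so_7$, Section~\ref{ss:sym} leaves only $(2^4)_{\sf I}$ and $(2^4)_{\sf II}$ to consider. Triality preserves $\h$ and carries these orbits to $(3,1^5)$, which is not good.

\textbullet\ $(\GR B4,\GR B3)$. Since $\h\subset\so_8$, only $(2^4,1)$ needs to be considered. The orthogonal complement of the standard $\so_7$ in $\so_8$ meets $(3,1^5)$. By triality, the complement of $\h$ in $\so_8$ contains an element of type $(2^4)$. Hence $\me$ meets $(2^4,1)$.

\section{Completeness of the list}\label{s:class}

If some orbit is good for $H$, then so is $\omin$. We therefore assume that $\omin\cap\me=\varnothing$ and show that $(\g,\h)$ is in Table~\ref{tab}. By Theorem~\ref{thm:main}, $\h$ is semisimple. Every root of $\h$ is the restriction of a root of $\g$, and the next lemma is a partial converse.

\begin{lm}\label{lm:roots}
{\sf (i)} If $\ap$ is a long root of $\g$, then $\bar\ap$ is a root of $\h$, with root vector $\vp(e_\ap)\ne0$.

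{\sf (ii)} For every root $\gamma$ of $\g$, one has $\bar\gamma\ne0$.
\end{lm}

\begin{proof}
{\sf (i)} Since $e_\ap\in\omin$, the vector $\vp(e_\ap)$ is nonzero. It has weight $\bar\ap$. Like $e_\ap$, it is orthogonal to $\te_H$, so it does not lie in $\te_H$.

{\sf (ii)} Suppose that $\bar\gamma=0$, and choose a long root $\ap$ with $(\ap,\gamma)<0$. By {\sf (i)}, $\ap\ne-\gamma$, so $\ap+\gamma$ is a root. Let $U\subset\g$ be the $T_H$-weight space of weight $\bar\ap$. The curve $\exp(s\ad e_\gamma)\,e_\ap$ lies in $\omin\cap U$ and is not contained in a line through $0$. Thus the projective variety $\mathbb P(\omin\cap U)$ has positive dimension. But $\h\cap U$ is a line by {\sf (i)}, so $\mathbb P(\me\cap U)$ is a hyperplane in $\mathbb P(U)$. The two must meet, a contradiction.
\end{proof}

By {\sf (ii)}, some vector of $E_H$ is orthogonal to no root of $\g$. We use it to define the positive roots of both $\g$ and $\h$.

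\subsection{The simply laced case}
Here every root of $\g$ restricts to a root of $\h$. We claim that a positive root $\ap$ is simple if and only if $\bar\ap$ is simple.

If $\ap$ is a sum of two positive roots, then so is $\bar\ap$. Conversely, suppose that $\bar\ap$ is not simple. Then its root space in $\h$ lies in $[\n,\n]$, where $\n$ is the sum of the positive root spaces of $\g$. This root space is not orthogonal to $e_{-\ap}$, because $\vp(e_{-\ap})\ne0$. So $\ap$ is not simple.

The simple roots of $\g$ are thus divided into nonempty classes $\Pi_\beta=\{\ap\mid\bar\ap=\beta\}$, indexed by the simple roots $\beta$ of $\h$. Two roots in one class are not adjacent, since $2\beta$ is not a root.

Choose root vectors $x_{\pm\beta}\in\h$ with $[x_\beta,x_{-\beta}]=\beta^\vee$. For $\ap\in\Pi_\beta$, we have $(x_\beta,e_{-\ap})\ne0$ by Lemma~\ref{lm:roots}{\sf (i)}. Hence the Chevalley generators of $\g$ can be scaled so that $x_\beta=\sum_{\ap\in\Pi_\beta}e_\ap$. Write $x_{-\beta}=\sum_{\ap\in\Pi_\beta}c_\ap e_{-\ap}$. Then $\beta^\vee=\sum_{\ap\in\Pi_\beta}c_\ap\ap$, and pairing with $\ap\in\Pi_\beta$ gives $2=2c_\ap$. Therefore
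\begin{equation}\label{eq:sums}
 x_{\pm\beta}=\sum_{\ap\in\Pi_\beta}e_{\pm\ap},\qquad \beta^\vee=\sum_{\ap\in\Pi_\beta}\ap .
\end{equation}
In particular, for $\gamma\ne\beta$, every node of $\Pi_\gamma$ has exactly $-(\gamma,\beta^\vee)$ neighbours in $\Pi_\beta$.

A partition of a tree with this property is a partition into the orbits of a group of automorphisms. This is known in graph theory (cf.~\cite{Go}), and here is the argument. Take two nodes $\ap,\ap'$ in one class, and root the tree first at $\ap$ and then at $\ap'$. Match $\ap$ with $\ap'$ and proceed level by level. Two matched nodes have equally many children in each class, so their children can be matched class by class. The result is an automorphism that preserves all classes and takes $\ap$ to $\ap'$.

Let $\Gamma$ be the group of diagram automorphisms that preserve all classes. Since the $x_{\pm\beta}$ generate $\h$, it follows from~\eqref{eq:sums} that $\h=\g^\Gamma$. Here $\Gamma\ne\{1\}$ because $\h\ne\g$. We have obtained row (b).

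\subsection{Two root lengths, equal rank}
If $E_H=E$, then $\h$ contains $\te$ and all long root vectors, by Lemma~\ref{lm:roots}{\sf (i)}. The roots of $\h$ form a closed subsystem, stable under $-1$ and under the reflections in long roots.

For $\GR Bn$ and $\GR G2$, the group generated by these maps is transitive on the short roots, so $\h$ has no short root of $\g$. For $\GR F4$, it has three orbits of short roots, which are permuted transitively by the Weyl group. Adding one orbit to $\GR D4$ gives $\GR B4$, and any two generate $\GR F4$. For $\GR Cn$, call $i$ and $j$ equivalent if $i=j$ or if $\ve_i\pm\ve_j$ are roots of $\h$. The equivalence classes give the summands $\GR C{n_1},\dots,\GR C{n_r}$. We have obtained row (a).

\subsection{Two root lengths, unequal rank}
Assume now that $E_H\ne E$.

\smallskip
\textbullet\ Let $\g$ be of type $\GR Cn$, $n\ge2$. By Lemma~\ref{lm:roots}, the vectors $\beta_i=2\bar\ve_i$ are roots of $\h$, and $\beta_i\ne\pm\beta_j$ for $i\ne j$. Since $\bar\ve_i$ is a weight of the $\h$-module $\bbk^{2n}$, all the Cartan integers $(\beta_i,\beta_j^\vee)$ are even. For non-proportional roots, the product of the two Cartan integers is at most $3$. So the $\beta_i$ are pairwise orthogonal and $\rk\h=n$, contrary to the assumption.

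\smallskip
\textbullet\ Let $\g$ be of type $\GR Bn$ ($n\ge3$), $\GR F4$ or $\GR G2$. Its long roots form an irreducible root system spanning $E$. If two long roots $\ap\ne\pm\ap'$ are not orthogonal, then one of $\ap\pm\ap'$ is a long root. By Lemma~\ref{lm:roots}{\sf (i)}, $\bar\ap$ and $\bar\ap'$ are then roots of the same simple ideal of $\h$. Hence $\h$ is simple.

The highest root $\theta$ of $\g$ is the only root with restriction $\bar\theta$, because positive roots have positive restrictions. Therefore $e_{\pm\theta}\in\h$ and $\theta\in E_H$. A vector outside $E_H$ becomes strictly shorter under projection. So the long roots of $\h$ are exactly the long roots of $\g$ that lie in $E_H$; in particular, the latter span $E_H$.

There are also long roots $\ap\notin E_H$, and they restrict to short roots of $\h$. Thus $\h$ has two root lengths, which excludes $\g=\GR G2$. For all these $\ap$ we have
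\[
 |\ap-\bar\ap|^2=d,\qquad\text{where $d=4/3$ if $\h=\GR G2$, and $d=1$ otherwise.}
\]

In $\GR Bn$ and in $\GR F4$ (where $n=4$), the long roots are $\pm\ve_i\pm\ve_j$, with $\ve_1,\dots,\ve_n$ an orthonormal basis of short roots. Put $v_i=\ve_i-\bar\ve_i$. Then
\begin{equation}\label{eq:d}
 |v_i\pm v_j|^2\in\{0,d\}\qquad(i\ne j).
\end{equation}
Since $\bar\ve_i\ne0$, the vector $\ve_i$ occurs in some long root lying in $E_H$. That is, $v_i=\pm v_j$ for some $j\ne i$, and \eqref{eq:d} gives $|v_i|^2\in\{0,d/4\}$. Now, for arbitrary $i\ne j$,
\[
 |v_i+v_j|^2+|v_i-v_j|^2=2|v_i|^2+2|v_j|^2\le d .
\]
By~\eqref{eq:d}, one of the two terms on the left is zero. After changing the signs of some $\ve_i$, we may assume that $v_1=\dots=v_n$.

Hence $E_H$ contains all $\ve_i-\ve_j$, so it is the hyperplane orthogonal to $\ve=\ve_1+\dots+\ve_n$. Then $v_i=\ve/n$ and $1/n=d/4$. This leaves two possibilities.

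If $n=3$ and $d=4/3$, then $(\g,\h)=(\GR B3,\GR G2)$, and $\bbk^7$ is the $7$-dimensional simple $\h$-module.

If $n=4$ and $d=1$, then $\g\ne\GR F4$, since otherwise the root $\ve/2$ would contradict Lemma~\ref{lm:roots}{\sf (ii)}. So $\g=\GR B4$. The algebra $\h$ has rank $3$, two root lengths and twelve long roots $\ve_i-\ve_j$, hence $\h=\GR B3$. The $\h$-module $\bbk^9$ has eight distinct nonzero weights $\pm\bar\ve_i$, so it is the spin module plus a trivial line.

Isomorphic orthogonal representations are conjugate under $O_{2n+1}=\{\pm1\}\times SO_{2n+1}$. Thus these two embeddings are those of row (c), and Theorem~\ref{thm:class} is proved. \qed

\section{Some complements}

The basic properties of the projection established in~\cite{P23,P24} follow at once from Theorem~\ref{thm:main}, under any one of its three conditions.

\begin{cl}
If $(H,\co)$ is good, then $\vp:\bco\to\h$ is finite, its image is the closure of a nilpotent $H$-orbit, and $[x,\vp(x)]=0$ for all $x\in\bco$.
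\end{cl}

\begin{proof}
A linear map whose kernel meets a closed cone only at $0$ is finite on that cone. So $\vp(\bco)$ is closed. By $\PP2$, it is the closure of one $H$-orbit, which is nilpotent because $0\in\vp(\bco)$. Finally, differentiating the equation $q=0$ on $\bco$ in the direction $[y,x]$ gives $0=(\vp(x),[y,x])=(y,[x,\vp(x)])$ for all $y\in\g$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:class} yields the same pairs $(H,\co)$ as Tables 1 and 2 of~\cite{P24}. Those tables also record the image orbits and other data, which we have not recomputed. Nor do we treat the complementary results of \cite[Section 6]{P24} on the projection to $\me$.
\end{rmk}

\end{document}
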